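\documentclass[11pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{notations}{Notations and conventions}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\sA}{\mathcal A}

\begin{document}

\title[Tate twists and abelian varieties of type IV]
{A short proof of Abdulali's theorem on Tate twists for abelian varieties of type IV}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be an abelian variety of PEL-type whose simple factors are of type IV, with signatures $(p,q)$ satisfying $|p-q|\le 1$. We give a short proof that the powers of $A$ are dominated by products of powers of $A$ with abelian varieties of CM-type. For $|p-q|=1$ this is a theorem of Abdulali. The proof consists in showing that a single multiplicity space is an effective Hodge structure.
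\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a rational Hodge structure of weight $w$, with Hodge decomposition $V_{\bC}=\bigoplus_{a+b=w}V^{a,b}$. One calls $V$ \emph{effective} when all the types $(a,b)$ that occur have $a,b\ge 0$. Its \emph{Tate twists} are the Hodge structures $V(k)$ with $V(k)^{a,b}=V^{a+k,b+k}$. If $V$ occurs in the cohomology of a smooth projective variety, then Grothendieck's general Hodge conjecture \cite{Gro} predicts that each effective Tate twist of $V$ also occurs in the cohomology of such a variety.

Abdulali has confirmed this prediction for the cohomology of many abelian varieties. Among those of type IV, he treated varieties of PEL-type with semisimple Hodge group in \cite{Ab97}, and varieties of CM-type in \cite{Ab05}. The main theorem of \cite{Ab12} (Theorem~13 there) concerns an abelian variety $A$ of PEL-type, with simple factors of type IV, whose Hodge group has derived group $G'$ isomorphic over $\bR$ to a product of groups $SU(p+1,p)$. It says that the powers of $A$ are dominated, in the sense of \S\ref{dominating}, by the varieties $A^n\times B$ with $B$ of CM-type.

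The proof in \cite{Ab12} works over $\bC$. It builds a model of each irreducible representation of $G'_{\bC}$ in the cohomology of a power of $A$, and follows the action of $\Aut(\bC)$ through the construction to see that every conjugate of the model contains a holomorphic form. The model is then corrected by a character coming from Weil Hodge structures, and the result is descended to $\bQ$. The later treatment by semidomination \cite[Theorem~7]{AbSU} is more general, but keeps the condition on all conjugates, the correcting character and the descent.

Our aim is to replace these steps by one observation. Let $H=H^1(A,\bQ)$, let $V$ be an effective Tate twist of an irreducible Hodge structure in the cohomology of a power of $A$, and take the \emph{least} $c$ for which
\[
	M=\Hom_{G'}(H^{\otimes c},V)\neq 0 .
\]
By construction $M$ is a rational Hodge structure of CM-type, and $V$ is a quotient of $H^{\otimes c}\otimes M$. The observation is that the minimality of $c$ forces $M$ to be effective (Proposition~\ref{effective}). The theorem follows at once (Theorem~\ref{main}). No automorphism of $\bC$ other than complex conjugation appears, there is no reduction to simple factors, and signatures $(p,p)$ can be allowed at no cost.

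The idea of separating a factor of CM-type is Abdulali's, and so are two ingredients that we retain. These are the highest weight vectors in Lemma~\ref{weights}, taken from the proof of \cite[Theorem~10]{Ab12}, and the realization of effective Hodge structures of CM-type (Lemma~\ref{cm}), which \cite{Ab12} quotes from \cite{Ab05}. We prove both lemmas. Thus the proof of Theorem~\ref{main} assumes only the standard facts in \S\ref{groups}, the theorem of the highest weight, and the existence of an abelian variety with a given CM-type.

\begin{notations}
Varieties are defined over $\bC$. Hodge structures are rational and pure, and representations are algebraic and of finite dimension. We write $G'$ for the derived group of $G$, and regard exterior powers as spaces of alternating tensors. An empty tensor product is the ground field.
\end{notations}

\section{Hodge groups and Lefschetz groups}
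\label{groups}

For the generalities on Hodge groups, see \cite[\S3]{Del}. The unit circle acts on a Hodge structure $V$, with $h(z)$ equal to $z^{a-b}$ on $V^{a,b}$. The \emph{Hodge group} of $V$ is the smallest algebraic $\bQ$-subgroup of $GL(V)$ whose real points contain the image of $h$. In any Hodge structure obtained from $V$ by tensor operations, the Hodge substructures are the rational subspaces stable under this group. A Tate twist does not change $h$, and we let the group act on a twist as it did before twisting.

Polarizable Hodge structures have connected reductive Hodge groups. They form a semisimple category, closed under $\otimes$, $\Hom$ and Tate twists. The endomorphisms of an irreducible one form a division algebra with a positive involution, so the center of this algebra is a totally real field or a CM-field \cite[\S21]{Mum}. A polarizable Hodge structure with commutative Hodge group is said to be of \emph{CM-type}.

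Let $A$ be an abelian variety. From now on $H=H^1(A,\bQ)$, and $G$ is the Hodge group of $H$. It is contained in the \emph{Lefschetz group} $L$, the centralizer of $\End(A)$ in the symplectic group of a polarization of $H$. One says that $A$ is of \emph{PEL-type} if $G'=(L^0)'$. A simple abelian variety is of \emph{type IV} if the center of its endomorphism algebra is a CM-field.

Suppose that all simple factors of $A$ are of type IV. The structure of $L$ is then the following (\cite{Mur}, \cite[\S\S1--2]{Mil}):
\begin{equation}
\label{lefschetz}
\begin{gathered}
	L_{\bR}=\prod_{\alpha\in S}U(p_\alpha,q_\alpha),\qquad
	L_{\bC}=\prod_{\alpha\in S}GL(Y_\alpha),\\
	H_{\bC}\cong\bigoplus_{\alpha\in S}(Y_\alpha\oplus Y_\alpha^*)^{\oplus e_\alpha},
	\qquad e_\alpha\ge 1 .
\end{gathered}
\end{equation}
The element $h(z)\in L(\bR)$ acts on $Y_\alpha$ with eigenvalues $z$ and $z^{-1}$, of multiplicities $p_\alpha$ and $q_\alpha$. If moreover $A$ is of PEL-type, then
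\begin{equation}
\label{derived}
	G'(\bR)\cong\prod_{\alpha\in S}SU(p_\alpha,q_\alpha),\qquad
	G'_{\bC}=\prod_{\alpha\in S}SL(Y_\alpha).
\end{equation}
For $p+q\ge2$ the Lie algebra $\mathfrak{su}(p,q)$ is simple and determines $\{p,q\}$. Hence the condition that $|p_\alpha-q_\alpha|\le1$ for all $\alpha$ depends only on the Lie group $G'(\bR)$.

\section{Dominating varieties}
\label{dominating}

A nonzero Hodge structure has exactly one Tate twist $V$ such that $V$ is effective and $V(1)$ is not; this twist is called \emph{fully twisted}. Following \cite[\S3]{Ab12}, a class $\sA$ of smooth projective varieties \emph{dominates} a smooth projective variety $X$ if, for each irreducible Hodge structure in the cohomology of $X$, its fully twisted Tate twist embeds in the cohomology of a member of $\sA$.

The next lemma supplies the CM factors of our dominating varieties. It is \cite[Theorem~3]{Ab05}, and we give Abdulali's argument with the induction unwound; compare also van Geemen's half twists \cite{vG}.

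\begin{lemma}[Abdulali]
\label{cm}
An irreducible effective Hodge structure $N$ of CM-type and weight $w$ embeds in $H^w(B,\bQ)$ for some abelian variety $B$ of CM-type.
\end{lemma}

\begin{proof}
If $N$ is purely of type $(w/2,w/2)$, then $N\cong\bQ(-w/2)$, and any $B$ of CM-type of dimension at least $w/2$ will do. Assume that this is not the case; in particular $w\ge1$.

Let $K$ be the center of the endomorphism algebra of $N$. Since the Hodge group is commutative, each $h(z)$ lies in $K\otimes\bR$. So every $K$-subspace of $N$ is a Hodge substructure, and $\dim_KN=1$. Thus $N_{\bC}$ is the sum of eigenlines indexed by the embeddings $\sigma\colon K\to\bC$, and the $\sigma$-eigenline has a Hodge type $(a_\sigma,a_{\bar\sigma})$ with $a_\sigma+a_{\bar\sigma}=w$. By our assumption $\sigma\ne\bar\sigma$ for some $\sigma$, so $K$ is a CM-field.

As the $a_\sigma$ are nonnegative, there are CM-types $\Phi_1,\dots,\Phi_w$ of $K$ such that each $\sigma$ belongs to exactly $a_\sigma$ of them: choose one $\sigma$ from each conjugate pair, put it in the first $a_\sigma$ sets, and put $\bar\sigma$ in the others. Let $B_j$ be an abelian variety with complex multiplication by $K$ such that $K$ acts on $H^{1,0}(B_j)$ through $\Phi_j$ \cite[\S22]{Mum}. Then
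\[
	N\cong H^1(B_1,\bQ)\otimes_K\dots\otimes_KH^1(B_w,\bQ),
\]
because both sides are one-dimensional over $K$ and their eigenlines have the same Hodge types. So $N$ is a quotient of the tensor product over $\bQ$, which is a K\"unneth component of $H^w(B_1\times\dots\times B_w,\bQ)$. By semisimplicity $N$ embeds in it.
\end{proof}

\section{Abelian varieties of type IV}

Throughout this section $A$ is of PEL-type, its simple factors are of type IV, and $|p_\alpha-q_\alpha|\le1$ for all $\alpha\in S$. The condition on the signatures is used only in the following lemma.

\begin{lemma}
\label{weights}
There is an element $\tau\in\Lie G'_{\bC}$ with the following properties.
\begin{enumerate}
\item[(a)] On $H_{\bC}$ it is diagonalizable with eigenvalues in $\{1,0,-1\}$, and its $1$-eigenspace $P$ is contained in $H^{1,0}$.
\item[(b)] For each irreducible $G'_{\bC}$-module $W$ there is an integer $n\ge0$ such that $W$ occurs in $H_{\bC}^{\otimes n}$ and $n$ is an eigenvalue of $\tau$ on $W$.
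\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\alpha$ and omit it from the notation. Put $m=p+q$ and $r=\lfloor m/2\rfloor$; the hypothesis says that $r\le p\le m-r$. Choose a basis $u_1,\dots,u_m$ of $Y$ such that $h(z)$ multiplies the first $p$ vectors by $z$ and the others by $z^{-1}$, and let $u_1^*,\dots,u_m^*$ be the dual basis. Using \eqref{derived}, define the component of $\tau$ in $\mathfrak{sl}(Y)$ to be
\[
	\diag(\underbrace{1,\dots,1}_{r},\,0,\,\underbrace{-1,\dots,-1}_{r}),
\]
the $0$ being absent when $m$ is even. In each copy of $Y\oplus Y^*$ in \eqref{lefschetz}, the $1$-eigenspace is spanned by $u_1,\dots,u_r$ and $u^*_{m-r+1},\dots,u^*_m$. Since $r\le p\le m-r$, the element $h(z)$ multiplies all these vectors by $z$. This proves (a).

For $1\le k<m$ we have $k\le r$ or $m-k\le r$. Accordingly,
\[
	u_1\wedge\dots\wedge u_k\in P^{\otimes k}
	\qquad\text{or}\qquad
	u^*_{k+1}\wedge\dots\wedge u^*_m\in P^{\otimes(m-k)} .
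\]
Both are highest weight vectors for the $k$-th fundamental weight of $SL(Y)$. Now let $\alpha$ vary. The highest weight of $W$ is a sum of fundamental weights of the groups $SL(Y_\alpha)$. The tensor product of the corresponding vectors lies in some $P^{\otimes n}$, so $\tau$ multiplies it by $n$. It is a highest weight vector, and therefore generates a copy of $W$. This proves (b).
\end{proof}

\begin{proposition}
\label{effective}
Let $V\ne0$ be an effective Tate twist of a Hodge structure in the cohomology of a power of $A$. There is a least integer $c\ge0$ such that
\[
	M=\Hom_{G'}(H^{\otimes c},V)
\]
is nonzero. For this $c$, the space $M$ is an effective Hodge substructure of $\Hom(H^{\otimes c},V)$, of CM-type.
\end{proposition}

\begin{proof}
The formation of $\Hom_{G'}$ commutes with extension of scalars, and $G'_{\bC}$-modules are semisimple. So $\Hom_{G'}(H^{\otimes n},V)\neq0$ exactly when $H_{\bC}^{\otimes n}$ and $V_{\bC}$ have an irreducible $G'_{\bC}$-constituent in common, and $c$ exists by Lemma~\ref{weights}(b). Since $G'$ is normal in $G$, the subspace $M$ is stable under $G$, which acts on it through the commutative group $G/G'$. Hence $M$ is a Hodge substructure of CM-type.

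Let $0\ne f\in M^{a,b}$. Choose an irreducible $G'_{\bC}$-submodule $W\subset H_{\bC}^{\otimes c}$ on which $f$ is injective, and let $n$ be as in Lemma~\ref{weights}(b). Since $W$ occurs in both $H_{\bC}^{\otimes n}$ and $V_{\bC}$, minimality gives $n\ge c$. Take $0\neq x\in W$ with $\tau x=nx$. By Lemma~\ref{weights}(a), the eigenvalues of $\tau$ on $H_{\bC}^{\otimes c}$ are at most $c$, and the eigenspace for $c$ is $P^{\otimes c}$. Therefore $n=c$, and $x\in P^{\otimes c}$ has Hodge type $(c,0)$. It follows that
\[
	0\ne f(x)\in V^{a+c,\,b},
\]
so $b\ge0$, because $V$ is effective. The same argument applied to $\bar f\in M^{b,a}$ gives $a\ge0$.
\end{proof}

We can now prove the main result. The case in which all $|p_\alpha-q_\alpha|$ equal $1$ is \cite[Theorem~13]{Ab12}.

\begin{theorem}
\label{main}
Let $A$ be an abelian variety of PEL-type with all simple factors of type \textup{IV}, and suppose that $G'(\bR)\cong\prod_{\alpha\in S}SU(p_\alpha,q_\alpha)$ with $|p_\alpha-q_\alpha|\le1$ for every $\alpha$. Then the varieties $A^n\times B$, with $n\ge1$ and $B$ an abelian variety of CM-type, dominate every power of $A$.
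\end{theorem}

\begin{proof}
Let $V$ be the fully twisted Tate twist of an irreducible Hodge structure in the cohomology of a power of $A$, and let $w$ be the weight of $V$. Take $c$ and $M$ as in Proposition~\ref{effective}, and let $N\subset M$ be an irreducible Hodge substructure. By Lemma~\ref{cm}, $N$ embeds in $H^{w-c}(B,\bQ)$ for some $B$ of CM-type. Evaluation is a nonzero morphism of Hodge structures $H^{\otimes c}\otimes N\to V$. It is surjective since $V$ is irreducible, and it splits by semisimplicity. The K\"unneth formula now gives
\[
	V\hookrightarrow H^{\otimes c}\otimes H^{w-c}(B,\bQ)\hookrightarrow H^w(A^n\times B,\bQ),
	\qquad n=\max(c,1). \qedhere
\]
\end{proof}

\section{The general Hodge conjecture}

Grothendieck observed that if $\sA$ dominates $X$, and the usual Hodge conjecture is true for $X\times Y$ for all $Y\in\sA$, then the general Hodge conjecture is true for $X$ (\cite[p.~301]{Gro}; see \cite[Proposition~2.1]{Ab97} for a proof). As in \cite{Ab12}, this gives the following consequence.

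\begin{corollary}
\label{ghc}
Let $A$ be as in Theorem~\ref{main}. If the usual Hodge conjecture is true for $A^n\times B$ for all $n\ge1$ and all $B$ of CM-type, then the general Hodge conjecture is true for every power of $A$.
\end{corollary}

\begin{remark}
The proof also shows which varieties $B$ are needed. Let $E$ be the center of $\End(A)\otimes\bQ$, and let $\widetilde E$ be the compositum of the images of all homomorphisms $E\to\bC$. The center of $G$ lies in the torus of units of $E$ and maps onto $G/G'$, so $G/G'$ splits over $\widetilde E$. Thus $N\otimes\widetilde E$ is a sum of characters of $G$, and the field $K$ in the proof of Lemma~\ref{cm} embeds in $\widetilde E$. Hence $B$ can be taken to be a product of abelian varieties with complex multiplication by subfields of $\widetilde E$.

For example, suppose that $\widetilde E\subset\bQ(\sqrt{-1},\sqrt{-3})$. Each of the four CM-types of this biquadratic field is induced from $\bQ(\sqrt{-1})$ or $\bQ(\sqrt{-3})$. So $B$ is isogenous to a product of elliptic curves with complex multiplication by these two fields. This is the domination statement used in \cite[Theorem~14]{Ab12}, where the usual Hodge conjecture, and hence the general one, is proved for certain products of such curves with abelian threefolds and fivefolds.
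\end{remark}

\end{document}
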